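\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of Suda's theorem on coherent configurations and spherical designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delsarte, Goethals and Seidel obtained association schemes from spherical designs whose strength is large compared with their degree.
Suda extended their result to unions of designs, giving three conditions under which such a union is a coherent configuration.
We prove Suda's theorem, including the determination of the parameters, by one induction that covers all three conditions.
The proof uses only the definition of a design and products of linear factors.
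It also extends the theorem to designs of smaller strength.
\end{abstract}

\section{Introduction}
The inner products of a spherical $t$-design of degree $s$ define an association scheme when $t\geq 2s-2$.
This is a theorem of Delsarte, Goethals and Seidel \cite[Theorem 7.4]{DGS}, and Bannai and Bannai \cite{BB} showed that $t\geq 2s-3$ is enough for antipodal designs.
Suda \cite[Theorem 2.6]{S} generalized these results to unions of designs, with Higman's coherent configurations \cite{Hig} in place of association schemes.
His theorem allows the strength to fall one or two below the natural bound, provided that one or three suitable intersection numbers are constant.

The proof in \cite{S} has two parts.
Linear equations for the intersection numbers are derived from characteristic matrices and the addition formula for Gegenbauer polynomials.
Then, for each of the three conditions, the coefficient matrix is shown to be nonsingular.
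This requires minors of a Kronecker product of Vandermonde matrices, which are evaluated by Jacobi's identity and Schur functions.
Analogues of the first condition are proved by matrix methods in \cite{BB2} for Euclidean designs and in \cite{S2} for Delsarte designs.
For spherical designs, \cite{S2} and \cite{SXY} quote the result from \cite{S}, and we know of no other proof covering all three conditions.

In Section 2 we give a proof with no harmonic polynomials and no determinants.
We number the angles so that the intersection numbers assumed to be constant come first, and we average Newton polynomials over the design instead of monomials.
The equations are then triangular, and the three conditions merely supply the initial values of one recursion.
The two ingredients are classical.
Moments of a design are invariant under the orthogonal group (see \cite{DGS,NS}), and Cohn and Kumar \cite{CK} computed intersection numbers by comparing such moments with integrals over the sphere.
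The Newton basis on a rectangular grid belongs to interpolation theory (see \cite{GS}), and a triangular system of the same kind in one variable is familiar from Mendelsohn's equations for block designs \cite{M}.
Our contribution is to see that this basis, with the right numbering, fits Suda's hypotheses exactly.

In Section 3 we use the same averaging to recover the triple regularity of tight $4$-, $5$- and $7$-designs, which is derived in \cite{S} from the main theorem.

\section{Coherent configurations on unions of spherical designs}
A \emph{coherent configuration} is a finite set $X$ with a partition $\mathcal R$ of $X\times X$ such that
\begin{itemize}
\item[(i)] the transpose of every member of $\mathcal R$ belongs to $\mathcal R$,
\item[(ii)] the diagonal of $X\times X$ is a union of members of $\mathcal R$,
\item[(iii)] for $R,R',R''\in\mathcal R$, the number of $z$ with $(x,z)\in R$ and $(z,y)\in R'$ is the same for all $(x,y)\in R''$.
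\end{itemize}
The numbers in (iii) are its \emph{parameters}.
It is a \emph{symmetric association scheme} if the diagonal belongs to $\mathcal R$ and every relation is symmetric.

Let $t$ be a positive integer.
A nonempty finite subset $Y$ of the unit sphere $S^{d-1}\subset\mathbb R^d$ is a \emph{spherical $t$-design} if every polynomial of degree at most $t$ has the same average over $Y$ as over $S^{d-1}$.

For finite subsets $X_1,\dots,X_n$ of $S^{d-1}$, put
\begin{align*}
A(X_i,X_j)&=\{\langle x,y\rangle\mid x\in X_i,\ y\in X_j\}\setminus\{1,-1\},\qquad s_{i,j}=|A(X_i,X_j)|,\\
R_{i,j}^\gamma&=\{(x,y)\in X_i\times X_j\mid\langle x,y\rangle=\gamma\},\\
p_{\alpha,\beta}^j(x,y)&=|\{z\in X_j\mid\langle x,z\rangle=\alpha,\ \langle y,z\rangle=\beta\}|.
\end{align*}
We regard $R_{i,j}^\gamma$ as a relation on the disjoint union $\coprod_{i=1}^nX_i$, in which equal sets with different indices are separate copies.
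Let $\mathcal R$ consist of the nonempty $R_{i,j}^\gamma$.
These are the relations of \cite{S}, labelled by their inner products.
As usual, $\delta_{U,V}$ is $1$ if $U=V$ and $0$ otherwise.

We need one standard lemma.

\begin{lemma}\label{avg}
Let $Y\subset S^{d-1}$ be a spherical $t$-design, let $f(u,v)$ be a polynomial of total degree at most $t$, and let $x,y\in S^{d-1}$. Then
\[
\sum_{z\in Y}f(\langle x,z\rangle,\langle y,z\rangle)=|Y|\,I_\gamma(f),
\]
where $I_\gamma(f)$ depends only on $d$, $f$ and $\gamma=\langle x,y\rangle$.
\end{lemma}
\begin{proof}
The summand is a polynomial in $z$ of degree at most $t$, so its average over $Y$ is its average over $S^{d-1}$.
The latter is unchanged when an orthogonal transformation is applied to $x$ and $y$, and any two pairs of unit vectors with the same inner product are related by such a transformation.
\end{proof}

We can now state and prove Suda's theorem.

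\begin{theorem}[{\cite[Theorem 2.6]{S}}]\label{main}
For $1\leq i\leq n$, let $X_i\subset S^{d-1}$ be a spherical $t_i$-design.
Suppose that $X_j$ and $\epsilon X_i$ are equal or disjoint for all $i,j$ and $\epsilon=\pm1$, and that each triple $(i,j,k)$ satisfies one of the following conditions.
\begin{itemize}
\item[\upshape(1)] $s_{i,j}+s_{j,k}-2\leq t_j$.
\item[\upshape(2)] $s_{i,j}+s_{j,k}-3=t_j$, and for each $\gamma\in A(X_i,X_k)$ there are $\alpha\in A(X_i,X_j)$ and $\beta\in A(X_j,X_k)$ such that $p_{\alpha,\beta}^j$ is constant on $R_{i,k}^\gamma$.
\item[\upshape(3)] $s_{i,j}+s_{j,k}-4=t_j$, and for each $\gamma\in A(X_i,X_k)$ there are distinct $\alpha,\alpha'\in A(X_i,X_j)$ and distinct $\beta,\beta'\in A(X_j,X_k)$ such that $p_{\alpha,\beta}^j$, $p_{\alpha,\beta'}^j$ and $p_{\alpha',\beta}^j$ are constant on $R_{i,k}^\gamma$.
\end{itemize}
Then $(\coprod_{i=1}^nX_i,\mathcal R)$ is a coherent configuration.
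In the given dimension $d$, its parameters are determined by $A(X_i,X_j)$, $|X_i|$, $t_i$, $\delta_{X_i,X_j}$, $\delta_{X_i,-X_j}$ and the constants in {\upshape(2)} and {\upshape(3)}, each taken with its indices.
\end{theorem}

\begin{proof}
Clearly $\mathcal R$ is a partition, the transpose of $R_{i,j}^\gamma$ is $R_{j,i}^\gamma$, and the diagonal is $\bigcup_iR_{i,i}^1$.
Each number in (iii) is either identically zero or of the form $p_{\alpha,\beta}^j(x,y)$.
So fix $i,j,k,\gamma$ and let $(x,y)\in R_{i,k}^\gamma$.
Call a quantity \emph{known} if it depends only on $d$, $\gamma$ and the data listed in the theorem, and hence not on $(x,y)$.
We must show that every $p_{\alpha,\beta}^j(x,y)$ is known.

For $\epsilon=\pm1$, the equation $\langle x,z\rangle=\epsilon$ means $z=\epsilon x$, and $\epsilon x$ lies in $X_j$ exactly when $X_j=\epsilon X_i$.
The same applies to $y$. Thus the numbers
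\begin{equation}\label{boundary}
p_{\epsilon,\beta}^j(x,y)=\delta_{X_j,\epsilon X_i}\,\delta_{\beta,\epsilon\gamma},\qquad
p_{\alpha,\epsilon}^j(x,y)=\delta_{X_j,\epsilon X_k}\,\delta_{\alpha,\epsilon\gamma}
\end{equation}
are known.
It remains to treat $p_{l,m}=p_{\alpha_l,\beta_m}^j(x,y)$, where
\[
A(X_i,X_j)=\{\alpha_1,\dots,\alpha_a\},\qquad A(X_j,X_k)=\{\beta_1,\dots,\beta_b\},
\]
with $a=s_{i,j}$ and $b=s_{j,k}$.
We number these sets so that
\begin{equation}\label{start}
p_{l,m}\text{ is known whenever }a+b-l-m>t_j.
\end{equation}
If $\gamma\neq\pm1$, this is just the hypothesis.
Indeed, \eqref{start} asks for nothing under (1), for $p_{1,1}$ under (2), and for $p_{1,1},p_{1,2},p_{2,1}$ under (3), so we put the given angles first.
If $\gamma=\pm1$, then $y=\gamma x$ and $X_k=\gamma X_i$, so $a=b$ and we may take $\beta_m=\gamma\alpha_{a+1-m}$.
Then $p_{l,m}=0$ unless $l+m=a+1$.
In that case $a+b-l-m=a-1\leq t_j$, because $2(a-1)\leq t_j+2<2(t_j+1)$.
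So \eqref{start} holds again.

We now show by induction on $l+m$ that $p_{l,m}$ is known.
By \eqref{start} we may assume $a+b-l-m\leq t_j$.
This says that
\[
f(u,v)=\prod_{l<r\leq a}(u-\alpha_r)\prod_{m<r\leq b}(v-\beta_r)
\]
has degree at most $t_j$, so Lemma~\ref{avg} gives
\begin{equation}\label{rec}
\sum_{\alpha,\beta}f(\alpha,\beta)\,p_{\alpha,\beta}^j(x,y)=|X_j|\,I_\gamma(f),
\end{equation}
where $\alpha\in A(X_i,X_j)\cup\{\pm1\}$ and $\beta\in A(X_j,X_k)\cup\{\pm1\}$.
The right side is known, and so are the terms with $\alpha=\pm1$ or $\beta=\pm1$, by \eqref{boundary}.
The term at $(\alpha_{l'},\beta_{m'})$ vanishes if $l'>l$ or $m'>m$, and it is known by induction if $l'+m'<l+m$.
The only term left is $f(\alpha_l,\beta_m)\,p_{l,m}$.
Since $f(\alpha_l,\beta_m)\neq0$, the number $p_{l,m}$ is known.
\end{proof}

As an illustration, take $a=b=3$ and $t_j=2$.
This is the instance of (3) used in \cite{S} for mutually unbiased bases and linked symmetric designs.
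The table shows the polynomial $f$ that yields each $p_{l,m}$, using only entries above it or to its left.
\[
\begin{array}{c|ccc}
 & m=1 & m=2 & m=3\\ \hline
l=1 & \text{given} & \text{given} & (u-\alpha_2)(u-\alpha_3)\\
l=2 & \text{given} & (u-\alpha_3)(v-\beta_3) & u-\alpha_3\\
l=3 & (v-\beta_2)(v-\beta_3) & v-\beta_3 & 1
\end{array}
\]

The results of \cite{DGS} and \cite{BB} on association schemes quoted in the introduction are the case $n=1$.
Let $X$ be a $t$-design of degree $s$, that is, with $s$ inner products between distinct points, and write $A(X)=A(X,X)$.
If $X=-X$ and $t\geq2s-3$, then $|A(X)|=s-1$ and (1) holds.
If $t\geq2s-2$, then (1) holds too, and we need only check that $X$ and $-X$ are equal or disjoint.
Suppose they meet.
Then $g(u)=\prod_{\alpha\in A(X)}(u-\alpha)$ has degree $s-1\leq t$, so by Lemma~\ref{avg}
\[
\sum_{z\in X}g(\langle x,z\rangle)=g(1)+g(-1)\,|X\cap\{-x\}|
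\]
is the same for all $x\in X$.
As $g(-1)\neq0$, we get $X=-X$.

Conditions (1)--(3) entered the proof of Theorem~\ref{main} only through \eqref{start}.
We have therefore also proved the following statement, in which the strength may be arbitrarily far below $s_{i,j}+s_{j,k}-2$.

\begin{corollary}
Theorem~\ref{main} remains true if {\upshape(1)--(3)} are replaced by the following condition, whose constants are then included in the data.
For each $\gamma$ with $R_{i,k}^\gamma\neq\emptyset$, the sets $A(X_i,X_j)=\{\alpha_l\}_{l\geq1}$ and $A(X_j,X_k)=\{\beta_m\}_{m\geq1}$ can be numbered so that $p_{\alpha_l,\beta_m}^j$ is constant on $R_{i,k}^\gamma$ whenever $l+m<s_{i,j}+s_{j,k}-t_j$.
\end{corollary}

\section{Tight designs}
A spherical design is \emph{tight} if it attains the lower bound on its size in \cite[Theorems 5.11, 5.12]{DGS}.
It is shown in \cite{DGS} that a tight $2e$-design has degree $e$, and that a tight $(2e+1)$-design is antipodal of degree $e+1$.
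In both cases $t\geq2s-2$.
By Section 2, a tight design $X$ thus carries a symmetric association scheme, and $X$ and $-X$ are equal or disjoint.
The scheme is \emph{triply regular} if, for $x_1,x_2,x_3\in X$, the number of $w\in X$ with prescribed values of $\langle x_1,w\rangle,\langle x_2,w\rangle,\langle x_3,w\rangle$ depends only on these values and on the Gram matrix $G$ of $x_1,x_2,x_3$.

The next result is obtained in \cite{S} by applying Theorem~\ref{main} to derived designs.
Averaging gives it directly.

\begin{corollary}[{\cite[Section 3]{S}}]
The association scheme of a tight $t$-design is triply regular for $t=4,5,7$.
\end{corollary}
\begin{proof}
For $t=4,5,7$ we have $|A(X)|\leq2,2,3$ respectively, so $3(|A(X)|-1)\leq t$.
The number of points of $X\cap\{\pm x_1,\pm x_2,\pm x_3\}$ with prescribed inner products is determined by $G$.
Every other point of $X$ has its triple of inner products in $A(X)^3$.
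For $(\theta_1,\theta_2,\theta_3)\in A(X)^3$, the polynomial
\[
f(u_1,u_2,u_3)=\prod_{h=1}^3\ \prod_{\alpha\in A(X)\setminus\{\theta_h\}}(u_h-\alpha)
\]
has degree at most $t$, and $(\theta_1,\theta_2,\theta_3)$ is the only point of $A(X)^3$ at which it is nonzero.
Triples with the same Gram matrix are related by an orthogonal transformation.
So, as in Lemma~\ref{avg}, the sum of $f(\langle x_1,w\rangle,\langle x_2,w\rangle,\langle x_3,w\rangle)$ over $w\in X$ depends only on $f$ and $G$.
Subtracting the terms with $w\in\{\pm x_1,\pm x_2,\pm x_3\}$ and dividing by $f(\theta_1,\theta_2,\theta_3)$ gives the required number.
\end{proof}

\end{document}
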